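\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\mc}{\mathcal}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[An arithmetic localization transition]{An arithmetic localization transition for Schr\"odinger operators associated to almost minimal substitution systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schr\"odinger operators associated to the binary substitution $a\mapsto a$, $b\mapsto ba^{k_1}ba^{k_2}ba^{k_3}$, with $k_3\ge1$, have an interval in their spectrum. We determine the almost sure spectral type on this interval at every non-zero coupling. It is singular continuous if $k_3$ divides $k_1-k_2$, and pure point otherwise. In the second case the eigenvalues are dense in the interval, although the Lyapunov exponent vanishes at each of them, and a further transition occurs outside the interval. For $|k_1-k_2|>k_3$ the whole spectrum is pure point at every coupling. For $|k_1-k_2|<k_3$, point spectrum and singular continuous spectrum coexist at large coupling. The main step is a non-perturbative proof that the trace map drives almost every energy to strong coupling.
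\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb X\subset\{a,b\}^{\Z}$ be a subshift with a non-atomic ergodic probability measure $\nu$. Each $w\in\mathbb X$ defines an operator on $\ell^2(\Z)$,
\[
(H_w\psi)_m=\psi_{m-1}+\psi_{m+1}+V(w_m)\psi_m ,\qquad V(a)\neq V(b).
\]
Almost surely there is no absolutely continuous spectrum \cite{Kotani}, so the problem is to decide between point spectrum and singular continuous spectrum. Bernoulli measures give pure point spectrum at every coupling, and the spectrum is a union of intervals \cite{CKM}. Primitive substitutions give a spectrum of Lebesgue measure zero \cite{Lenz}. For them, the standard tools are repetitions \cite{Dam} and palindromes \cite{HKS}, and both serve to exclude eigenvalues; see \cite{DFG,HP} for recent work with such tools. In the opposite direction, localization was predicted numerically for the Rudin--Shapiro sequence \cite{DJR}.

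Eichinger and Gohlke \cite{EG} studied the non-primitive substitutions $a\mapsto a^p$, $b\mapsto ba^{k_1}\cdots ba^{k_r}$. In the almost minimal case, they showed that the almost sure spectrum $\Sigma$ is singular and strictly contains the interval
\[
\mc I=V(a)+[-2,2].
\]
They gave criteria for the absence of eigenvalues, and they found an eigenvalue on one eventually periodic orbit for special couplings. The almost sure spectral type remained open whenever their repetition criterion fails. They also asked whether $\Sigma\setminus\mc I$ contains an interval.

In this paper we consider the family
\begin{equation}\label{EQ:family}
\varrho\colon\ a\mapsto a,\quad b\mapsto ba^{k_1}ba^{k_2}ba^{k_3},\qquad k_1,k_2\in\N_0,\quad k_3\in\N ,
\end{equation}
and we set $d=|k_1-k_2|$. The subshift $\mathbb X_\varrho$ has zero entropy and carries a unique non-atomic ergodic probability measure $\nu$ \cite{Yuasa,EG}. The spectral type on $\mc I$ turns out to be decided by a divisibility condition alone.

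\begin{theorem}\label{THM:band}
Let $\varrho$ be as in \eqref{EQ:family} and let $V(a)\ne V(b)$ be arbitrary. The following holds for $\nu$-almost every $w$.
\begin{enumerate}
\item If $k_3\nmid d$, then $H_w$ has pure point spectrum in $\mc I$, and its eigenvalues are dense in $\mc I$. The corresponding eigenfunctions satisfy $|\psi_m|\le C_\psi\exp(-|m|^\beta)$, where $\beta>0$ depends only on $\varrho$.
\item If $k_3\mid d$, then $H_w$ has purely singular continuous spectrum in $\mc I$.
\end{enumerate}
\end{theorem}

On the rest of the spectrum, the sizes of $d$ and $k_3$ matter as well.

\begin{theorem}\label{THM:outside}
Suppose $k_3\nmid d$ and $V(a)\neq V(b)$. Then $\Sigma\setminus\mc I$ is nowhere dense, and the following holds for $\nu$-almost every $w$.
\begin{enumerate}
\item If $d>k_3$, then $H_w$ has pure point spectrum, and all eigenfunctions decay as in Theorem~\ref{THM:band}.
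\item If $d<k_3$ and $|V(b)-V(a)|$ is large enough, then $\sigma_{\rm pp}(H_w)=\mc I$ and $\sigma_{\rm sc}(H_w)=\Sigma\setminus\mc I\neq\varnothing$.
\end{enumerate}
\end{theorem}

For instance, $b\mapsto bbaba$ is singular continuous on $\mc I$, and $b\mapsto bbabaa$ has mixed spectrum at large coupling. The substitution $b\mapsto bbaaabaa$ shares two features with the Bernoulli model: its spectrum contains an interval, and it is pure point however weak the coupling is.

We know of no earlier substitution whose point spectrum fills an interval, or whose almost sure spectral type is mixed. Localization at all couplings is known for monotone quasi-periodic potentials \cite{JK}; see also \cite{SW} for a skew-shift model. These potentials take a continuum of values, and their Lyapunov exponent is positive. In Theorem~\ref{THM:band}(1), the Lyapunov exponent vanishes at every eigenvalue in $\mc I$ (Remark~\ref{REM:LE}).

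The proof uses the trace map of $\varrho$, whose study was proposed in \cite{EG}. In our case it is a planar map, and the Fricke invariant $J$ acts as a renormalized coupling. Since $J$ is not conserved, we have to show that it grows for typical energies, starting from an arbitrarily small value. This takes three steps. A positive Mahler measure keeps $J$ from tending to zero. A covering property of the trace map then produces strongly coupled energies near almost every energy, at infinitely many scales. Finally, counting bands shows that at least half of these energies remain strongly coupled forever.

Several ingredients are classical. The multiplicative behavior of $J$ under substitutions is due to Peyri\`ere \cite{Pey}. Band counts and distortion bounds are familiar from the Fibonacci Hamiltonian \cite{KKL}. The comparison of tunneling with the detuning of wells is in the spirit of \cite{JMS}, and \eqref{EQ:three-term} below is the identity behind the two-block Gordon argument.

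Section~\ref{SEC:prel} fixes the notation. In Section~\ref{SEC:trace} we set up the trace map and study it at strong coupling. Section~\ref{SEC:escape} shows that typical energies reach this regime. The theorems are proved in Section~\ref{SEC:spectral}, and Section~\ref{SEC:outlook} lists what remains open.

\section{Preliminaries}\label{SEC:prel}

We normalize $V(a)=0$ and $V(b)=\lambda\neq0$. Reflection exchanges $k_1$ and $k_2$, so we may assume $d=k_2-k_1\ge0$. Since the spectral type is shift-invariant, it suffices to consider $w$ with $w_0=b$.

\subsection{Segments and digits}
The first return map to the cylinder $[b]$, with the normalized restriction of $\nu$, is isomorphic to the odometer on the $3$-adic integers $\Z_3$ with Haar measure \cite[Sec.~4.3, 4.4]{EG}. Explicitly, almost every $w\in[b]$ is coded by independent uniform digits $p_0,p_1,\ldots\in\{0,1,2\}$. For each $n$, the sequence $w$ is a concatenation of \emph{$n$-segments}
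\[
\varrho^n(b)\,a^{y_j},\qquad j\in\Z,
\]
numbered so that the origin lies in segment $0$. Every $(n+1)$-segment consists of three $n$-segments, and $p_n$ is the position of $n$-segment $0$ within $(n+1)$-segment $0$. The \emph{gaps} $y_j=y_j^{(n)}$ are given by
\begin{equation}\label{EQ:gaps}
y_j=k_i+sk_3\quad\text{whenever}\quad j+1+\sum_{l\ge n}p_l3^{l-n}\in3^s(i+3\Z_3),\quad i\in\{1,2\},\ s\in\N_0 .
\end{equation}
We read off three facts.
\begin{itemize}
\item[(G1)] If $k_3\nmid d$ and $y_j=y_{j'}$ with $0<|j-j'|<9$, then $|j-j'|\in\{3,6\}$ and $y_j\in\{k_1,k_2\}$.
\item[(G2)] If $k_3\mid d$, a suitable finite pattern $p_np_{n+1}\cdots$ enforces $y_{-1}=y_0=k_2$. For $d=0$ take the pattern $1$. For $d=sk_3>0$ take $s$ digits $2$ followed by a digit $0$.
\item[(G3)] Any nine consecutive gaps include both $k_1$ and $k_1+k_3$.
\end{itemize}
By the Borel--Cantelli lemma, almost every $w\in[b]$ is \emph{typical} in the following sense.
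\begin{itemize}
\item[(T1)] $y^{(n)}_j\le C(1+n+\log(1+|j|))$ for all $n$ and $j$.
\item[(T2)] For all large $n$, the digits $p_l$ with $n/2\le l<n$ are not all equal.
\item[(T3)] Every finite pattern of digits occurs infinitely often.
\end{itemize}
For typical $w$, the copies of $\varrho^n(b)$ that contain the origin exhaust $\Z$.

\subsection{Transfer matrices and the density of states}
For an energy $E\in\R$ and a word $c_1\cdots c_m$, let
\[
T(c)=\begin{pmatrix}E-V(c)&-1\\1&0\end{pmatrix},\qquad T(c_1\cdots c_m)=T(c_m)\cdots T(c_1).
\]
We set $A=T(a)$, $B_n=T(\varrho^n(b))$ and $x_n(k)=\tr(A^kB_n)$ for $k\in\Z$. As a function of $k$, each $x_n$ solves the free equation $x(k+1)+x(k-1)=Ex(k)$. Let $(s_j)_{j\in\Z}$ be the free solution with $s_0=0$ and $s_1=1$, so that $s_j=\sin(j\theta)/\sin\theta$ for $E=2\cos\theta$. For every free solution $x$, we have
\begin{equation}\label{EQ:cheb}
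A^j=s_jA-s_{j-1},\qquad s_{i-1}s_j-s_is_{j-1}=s_{i-j},\qquad s_{k'-k}\,x(i)=s_{k'-i}\,x(k)+s_{i-k}\,x(k').
\end{equation}

Let $N$ be the density of states measure divided by $\nu([b])$, and write $N(E)=N((-\infty,E])$. We use the following standard facts; compare \cite{DF}.
\begin{itemize}
\item The support of $N$ is $\Sigma$, and $N(I)\le C/\log(1/|I|)$ for intervals of length $|I|\le1/2$ \cite{CS}.
\item A fixed $N$-null set has spectral measure zero for almost every $w$.
\item For spectrally almost every $E$, the equation $H_w\psi=E\psi$ has a non-zero polynomially bounded solution.
\item For $k\ge0$, the polynomial $E\mapsto x_n(k)$ has real simple zeros, and its critical values have modulus at least $2$.
\end{itemize}

\begin{lemma}\label{LEM:count}
Let $I$ be an interval.
\begin{enumerate}
\item For $k\ge0$, the number of zeros of $x_n(k)$ in $I$ is $3^nN(I)+O(1)$. The error bound depends only on $\varrho$ and $k$.
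\item Let $e(E)\neq0$ be a continuous vector on a compact interval $K\supset I$. The argument of $B_n(E)e(E)$ changes over $I$ by $\pm\pi3^nN(I)+O(1)$, uniformly in $n$ and $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the gaps and decouple the copies of $\varrho^n(b)$. This changes the eigenvalue count by $O(1+y_j)$ per $n$-segment. The $n$-segments have frequency $3^{-n}\nu([b])$, and the mean of $y_j$ is finite and independent of $n$. Hence the restriction of the operator to $\varrho^n(b)$ has $3^nN(I)+O(1)$ eigenvalues in $I$. The zeros of $x_n(k)$ are the eigenvalues on $\varrho^n(b)a^k$ with a Floquet boundary condition, which gives (1). Sturm oscillation theory gives (2) for $e=(1,0)^T$. Changing $e$ costs a bounded error, because $B_n$ preserves the cyclic order of rays and maps opposite rays to opposite rays.
\end{proof}

\section{Structural properties of the trace map}\label{SEC:trace}

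In this section and the next we assume $k_3\nmid d$. In particular, $d\notin\{0,k_3\}$. We fix a compact interval $K$ such that $\pm2\notin K$ and $s_j\neq0$ on $K$ for $1\le j\le d+k_3$. All but finitely many energies are interior to such an interval. Energies are taken from $K$, and constants may depend on $K$.

\subsection{The trace map}
We identify a free solution $x$ with the point $(u,v)=(x(k_1),x(k_2))\in\R^2$ and write $\|x\|=\max\{|u|,|v|\}$. With $\tau=\tr A^d$, let
\[
P=uv,\qquad t=P-\tau,\qquad q=1+tP,\qquad J=u^2+v^2-\tau uv+\tau^2-4 .
\]
The \emph{trace map} is $F=F_E=\Lambda\circ G$, where
\[
(Gx)(k)=t\,x(k)-x(k_1+k_2-k),\qquad(\Lambda x)(k)=x(k+k_3).
\]
In coordinates, $G(u,v)=(tu-v,tv-u)$. We write $u_n,v_n,q_n,J_n$ for the quantities that belong to $x_n$, and $X_n=\|x_n\|$.

\begin{lemma}\label{LEM:map}
We have $x_{n+1}=F(x_n)$, as well as
\[
J\circ F=qJ,\qquad\det DF=3q+J .
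\]
Further, $J_0=\lambda^2s_d^2>0$, and $J_n=0$ whenever $A$ and $B_n$ have a common eigenvector.
\end{lemma}

\begin{proof}
Write $B=B_n$ and $x=x_n$. By the Cayley--Hamilton theorem, $BA^kB=x(k)B-A^{-k}$. Hence
\[
A^{-k_3}B_{n+1}=BA^{k_2}BA^{k_1}B=PB-vA^{-k_1}-A^{-d}B .
\]
Multiply by $A^k$ and take the trace. Since $x(i)\tr A^j=x(i+j)+x(i-j)$, the result is $Px(k)-x(k+d)-x(k_1+k_2-k)-x(k-d)=(Gx)(k)$.

The linear map $\Lambda$ has determinant $1$. It preserves $J$, because $u^2+v^2-\tau uv=s_d^2\,(x(k)^2-x(k-1)x(k+1))$ for every $k$. Expanding gives $J\circ G=qJ$ and
\[
\det DG=(t+P)^2-(u^2-1)(v^2-1)=3q+J .
\]
The last two claims follow from Fricke's identity, which here reads $J_n=-s_d^2\det(AB_n-B_nA)$.
\end{proof}

\begin{lemma}\label{LEM:growth}
There are $C,R_0>1$ such that $\|x\|\ge R_0$ implies $\|Fx\|\ge\|x\|/C$. If in addition $\min\{|u|,|v|\}>1$, then $\|Fx\|\ge\|x\|^2/C$. In particular, $F$ is proper.
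\end{lemma}

\begin{proof}
It suffices to consider $G$, which multiplies $u\pm v$ by $t\mp1$. If $|t|\ge2$, both factors have modulus at least $|t|/2$. This covers the second claim, where $|P|\ge\|x\|$. If $|t|<2$, then $\min\{|u|,|v|\}\le C/\|x\|$, so $|u\pm v|\ge\|x\|/2$ for both signs. One of the two factors has modulus at least $1$.
\end{proof}

\subsection{Cores}
An \emph{$n$-core} is a connected component of $\{E\in K:|u_n|\le1\}$ or of $\{E\in K:|v_n|\le1\}$. A dot denotes the derivative in $E$.

\begin{lemma}\label{LEM:distortion}
Let $n\ge d$. Wherever $|u_n|\le1$, we have $|\dot u_n|\ge1$ and $|\dot v_n|\le C(1+|v_n|)|\dot u_n|$, and $\dot u_n$ has the sign of $\det(\xi,A^{k_1}B_n\xi)$ for every $\xi\neq0$. The same holds with $u_n,v_n$ and $k_1,k_2$ exchanged. Consequently, $1+X_n$ varies by a bounded factor on each $n$-core.
\end{lemma}

\begin{proof}
Let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $e_1=(1,0)^T$. For a word $W$, the product rule gives
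\[
\dot T(W)=T(W)\,\Omega\, Y_W,\qquad Y_W=\sum_{W'}T(W')^Te_1e_1^TT(W'),
\]
where $W'$ runs over the proper prefixes of $W$, including the empty one. The matrix $Y_W\ge0$ increases when $W$ is extended to the right, and $\det Y_W\ge1$ if $|W|\ge2$. Under a change of basis in $\mathrm{SL}(2,\R)$, it transforms as a quadratic form.

Since $\varrho^n(b)$ ends in $a^{nk_3}$, there is a cyclic permutation $W$ of $\varrho^n(b)a^{k_1}$ that begins with $a^d$. With $M=T(W)$, we have $u_n=\tr M$ and $v_n=\tr(MA^d)$. Change the basis so that $M=\cos\phi+\Omega\sin\phi$, where $|\sin\phi|\ge\sqrt3/2$. Then $\dot u_n=-\sin\phi\,\tr Y_W$ and $\det(\xi,M\xi)=-\sin\phi\,|\xi|^2$. This gives the sign and the lower bound.

Let $D$ be the matrix of $A^d$ in this basis. From $\tr D=\tau$ and $\tr(MD)=v_n$, we get $\tr(\Omega D)=O(1+|v_n|)$. The squared Hilbert--Schmidt norm of $D$ is $(\tr D)^2+(\tr\Omega D)^2-2$, so $\|D\|=O(1+|v_n|)$. As $0\le Y_{a^d}\le Y_W$, we obtain
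\[
|\dot v_n|=|\tr(M\Omega Y_WD)+\tr(MD\Omega Y_{a^d})|\le C(1+|v_n|)\tr Y_W .
\]
For the exchanged statement, use $\varrho^n(b)a^{k_2}$ and $A^{-d}$, whose derivative is $-\Omega Y_{a^d}A^{-d}$. The last claim follows by integration.
\end{proof}

The number of cores triples from one level to the next. At strong coupling, however, a single core has only two successors.

\begin{lemma}\label{LEM:branching}
Let $n\ge d$ and let $R_0$ be large enough. An $n$-core that contains an energy with $X_n\ge R_0$ meets at most two $(n+1)$-cores.
\end{lemma}

\begin{proof}
Suppose the core belongs to $u=u_n$. By Lemma~\ref{LEM:distortion}, $|v|=|v_n|$ is large throughout the core. Let $f$ be $u_{n+1}$ or $v_{n+1}$. By \eqref{EQ:cheb},
\[
f=t\,(c_1u+c_2v)-c_3u-c_4v,
\]
where the $c_i$ are smooth on $K$ and $c_2\in\{s_{k_3}/s_d,\ s_{d+k_3}/s_d\}$ does not vanish. At points of the core with $|f|\le1$, this forces $t=O(1)$ and $u=O(1/|v|)$. Lemma~\ref{LEM:distortion} then gives $\dot t=v\dot u+O(|\dot u|)$ and
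\[
\dot f=c_2v^2\dot u+O(|v\dot u|).
\]
Hence $\dot f$ has the same sign at all these points. On consecutive cores of $f$ the sign of $\dot f$ alternates, so only one of them is met. For a core of $v_n$, the leading coefficient is $s_{d-k_3}/s_d$ or $-s_{k_3}/s_d$, which does not vanish either.
\end{proof}

\subsection{Persistence of strong coupling}
We say that $E$ \emph{escapes} if $\log X_n(E)\ge\me^{\gamma n}$ for all large $n$. The constant $\gamma>0$ depends only on $\varrho$ and is fixed in the next proof.

\begin{prop}\label{PROP:half}
There is $R_1$ with the following property. Let $n\ge d$, and let $I\subset K$ be an interval with $N(I)\ge3^{-n-2}$ on which $X_n\ge R_1$. Then the escaping energies in $I$ have measure at least $N(I)/2$.
\end{prop}

\begin{proof}
Call a level $l$ \emph{resonant} for $E$ if $E$ lies in an $l$-core. Let $i_j(E)$ be the number of non-resonant levels among $n,\ldots,n+j-1$. By Lemma~\ref{LEM:count}, there is $C_0$, depending only on $\varrho$, with three properties. Every $l$-core has measure at most $C_03^{-l}$. It meets at most $C_03^{l'-l}$ cores of level $l'>l$. Finally, $I$ meets at most $C_03^lN(I)$ cores of level $l\ge n$.

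Prescribe which $i<j$ of the levels $n,\ldots,n+j-1$ are non-resonant. Consider the energies in $I$ that follow this prescription and satisfy $X_l\ge R_0$ on all these levels. Each of them determines a chain of cores, one for every resonant level. At least $j-2i-1$ steps of the chain join adjacent levels, and Lemma~\ref{LEM:branching} leaves two choices for such a step. There are at most $i$ other steps. Hence these energies have measure at most
\[
C_0^{i+2}(2/3)^{j-2i-1}N(I).
\]
For small $\varepsilon=\varepsilon(\varrho)>0$, the sum over all prescriptions with $i\le\varepsilon j$ is at most $C(3/4)^jN(I)$. Choose $j_0$ so that the sum of this bound over $j\ge j_0$ is at most $N(I)/2$, and discard all these energies.

Let $E\in I$ be one of the remaining energies, and suppose $X_l\ge R_0$ for $n\le l<n+j$. Then $i_l>\varepsilon l$ for $j_0\le l\le j$, and Lemma~\ref{LEM:growth} gives
\[
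\log X_{n+j}\ge2^{i_j}\Bigl(\log R_1-\log C\sum_{l=1}^j2^{-i_l}\Bigr).
\]
The sum is at most $j_0+\sum_{l\ge1}2^{-\varepsilon l}$. For large $R_1$, we get $\log X_{n+j}\ge2^{i_j}\log R_0$. By induction this holds for all $j$, and $E$ escapes with $\gamma=\frac\varepsilon2\log2$.
\end{proof}

Call $E_0\in K$ \emph{seeded} if there is $C$ such that, for infinitely many $l$, some interval $I\subset K$ satisfies
\begin{equation}\label{EQ:seed}
N(I)\ge3^{-l-2},\qquad X_l\ge R_1\ \text{ on } I,\qquad|N(E)-N(E_0)|\le C3^{-l}\ \text{ on } I .
\end{equation}

\begin{coro}\label{COR:density}
If $N$-almost every energy in $K$ is seeded, then $N$-almost every energy in $K$ escapes.
\end{coro}

\begin{proof}
The map $E\mapsto N(E)$ is an isomorphism modulo null sets from $N$ to Lebesgue measure on an interval. By Proposition~\ref{PROP:half}, the image of a seeded energy is not a density point of the image of the non-escaping set. Apply Lebesgue's density theorem.
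\end{proof}

\section{Escape to strong coupling}\label{SEC:escape}

This section is devoted to the following result.

\begin{theorem}\label{THM:escape}
Let $k_3\nmid d$ and $\lambda\neq0$. Then $N$-almost every $E\in[-2,2]$ escapes. If $d>k_3$, then $N$-almost every $E\in\R$ escapes.
\end{theorem}

\subsection{Energies inside the band}
Let $K\subset(-2,2)$ and $E=2\cos\theta$. Then $|\tau|<2$, so $q\ge1-\tau^2/4$ is bounded away from zero, and $J_n>0$ for all $n$. With $\bar k=(k_1+k_2+k_3)/2$, write
\[
x(k)=2\operatorname{Re}\bigl(z\,\me^{\mi(k-\bar k)\theta}\bigr),\qquad\zeta=\me^{\mi k_3\theta}\,\bar z/z,\qquad h=1-|z|^{-2}.
\]
Then $J=(4-\tau^2)(|z|^2-1)$ and $P=|z|^2(\tau+\zeta+\zeta^{-1})$. The trace map becomes
\begin{equation}\label{EQ:z}
F(z)=\me^{\mi k_3\theta}z\,(t-\zeta)=z^3\,(1+h\tau\zeta+h\zeta^2).
\end{equation}
For $0<h\le1$, both roots of the last polynomial in $\zeta$ have modulus $h^{-1/2}$. On the annulus $\{J\ge0\}$, the last factor therefore has a continuous argument $g\in(-\pi,\pi)$, which vanishes for $J=0$. As a function of $(E,h,\zeta)$, it extends continuously to $h=1$ wherever $\tau+\zeta+\zeta^{-1}\neq0$. With $\Phi=\arg z$, the map $F$ lifts to
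\[
\widetilde F(\Phi,J)=(3\Phi+g,\,qJ)\qquad\text{on }\ \mathbb H=\R\times[0,\infty).
\]
Both $g$ and $q$ are $\pi$-periodic in $\Phi$.

Choose $\Phi_0(E)$ continuously on $K$, and let $(\Phi_n,J_n)=\widetilde F^n(\Phi_0,J_0)$. The limit $\Theta(E)=\lim_n3^{-n}\Phi_n(E)$ exists, and
\begin{equation}\label{EQ:Theta}
|\Phi_n-3^n\Theta|\le\pi/2,\qquad\Theta(E)=\pm\pi N(E)+\mathrm{const}.
\end{equation}
The first relation follows from $|g|<\pi$. For the second, identify $\R^2$ with $\mathbb C$, continuously in $E$, so that $A$ is multiplication by $\me^{\mi\theta}$. Then $B_n\xi=\omega\xi+\omega'\bar\xi$, where $|\omega|>|\omega'|$ and $\omega=z_n\me^{-\mi\bar k\theta}$. Thus $\Phi_n$ stays at bounded distance from the argument of $B_n1$, and Lemma~\ref{LEM:count}(2) applies. Since $K\subset\Sigma$, the function $\Theta$ is strictly monotone.

For $N$-almost every $E_0\in K$, the sequence $3^n\Theta(E_0)$ is equidistributed modulo $\pi$. Fix such an $E_0$ in the interior of $K$, and set
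\[
I_n=\{E\in K:\ |\Theta(E)-\Theta(E_0)|\le4\pi3^{-n}\}.
\]
These intervals shrink to $E_0$. First, we show that the coupling does not die out on them.

\begin{lemma}\label{LEM:weak}
There is $\varepsilon>0$ such that $J_n\ge\varepsilon$ on $I_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
For $J=0$, we have $q=|2\cos(2\Phi-k_3\theta)+\me^{\mi d\theta}|^2$. The mean of $\log q$ over $\Phi$ is twice the Green function of $\mathbb C\setminus[-2,2]$ at the non-real point $-\me^{\mi d\theta}$, so it is positive. Let $\varphi(\Phi)$ be this function $\log q$ at $E_0$, minus half of its mean. Then $\varphi$ is smooth and $\pi$-periodic, with positive mean.

The difference $3^l\Theta-\Phi_l=\sum_{i\ge0}3^{-i-1}g_{l+i}$ tends to zero uniformly as $J_l\to0$. Hence there is $\varepsilon_0>0$ such that, for $E$ near $E_0$,
\[
J_l(E)\le\varepsilon_0\quad\Longrightarrow\quad\log q_l(E)\ge\varphi(3^l\Theta(E)).
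\]
If $J_l>\varepsilon_0$, then $J_{l+1}\ge c\,\varepsilon_0$. Starting after the last such level, or at level $0$ if there is none, we obtain
\[
\log J_n(E)\ge-C+\min_{0\le l\le n}\ \sum_{i=l}^{n-1}\varphi(3^i\Theta(E)).
\]
By equidistribution, $\sum_{i<n}\varphi(3^i\Theta(E_0))\to\infty$. So this sum attains a new maximum for infinitely many $n$, and for these $n$ the minimum above is zero at $E_0$. Replacing $E_0$ by $E\in I_n$ changes each sum by at most $C\sum_{i<n}3^{i-n}\le C$.
\end{proof}

Next, we show that strong coupling can be pulled back to arbitrarily weak coupling.

\begin{lemma}\label{LEM:cover}
The map $\widetilde F_E$ is a homeomorphism of $\mathbb H$, and its inverse depends continuously on $E$. Every point of $\{J\ge0\}$ has a preimage under $F$ at which $q\ge2$.
\end{lemma}

\begin{proof}
Since $q>0$, the map $F$ preserves the annulus $\{J\ge0\}$ and its complement. On the annulus it is proper and has Jacobian $3q+J>0$, so it is a covering map. Its lift to the universal cover is therefore a homeomorphism. The map $(E,p)\mapsto(E,\widetilde F_E(p))$ is a proper continuous bijection, so its inverse is continuous.

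It suffices to prove the last claim for $G$. Let $u'\neq\pm v'$. Every solution $t\neq\pm1$ of
\[
4(t+\tau)=\frac{(u'+v')^2}{(t-1)^2}-\frac{(u'-v')^2}{(t+1)^2}
\]
yields a preimage of $(u',v')$ with $uv-\tau=t$, namely $u\pm v=(u'\pm v')/(t\mp1)$. By the intermediate value theorem, there is a solution with $t>1$ and one with $t<-1$. For the one with $t\tau\ge0$, we get $q=1+t^2+t\tau\ge2$. The points with $u'=\pm v'$ are covered by properness and continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:escape} inside the band]
By Corollary~\ref{COR:density}, it suffices to show that $E_0$ is seeded. Let $n$ be large and as in Lemma~\ref{LEM:weak}, and let $R$ be a large constant. With $\phi(E)=\pi/2+(\bar k-k_1)\theta$, we have $u=0$ precisely for $\Phi\in\phi+\pi\Z$.

Choose $j$ with $2^{-j}R<\varepsilon$. By Lemma~\ref{LEM:cover}, there is $i\in\Z$ such that
\[
\Gamma(E,s)=\widetilde F_E^{-j}\bigl(\phi(E)+\pi i,\ s\bigr),\qquad s\ge R,
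\]
satisfies $J(\Gamma(E_0,R))<\varepsilon$. By continuity, $J(\Gamma(E,R))<\varepsilon$ for all $E\in I_n$. The $\Phi$-coordinate of $\Gamma(E,s)$ is within $\pi/2$ of $3^{-j}(\phi(E)+\pi i)$. Adding a multiple of $3^j$ to $i$ translates $\Gamma$ by a multiple of $\pi$. We can thus arrange that
\[
|\Phi(\Gamma(E,s))-3^n\Theta(E_0)|\le2\pi\qquad\text{for all }E\in I_n,\ s\ge R .
\]

Consider the map $(E,s)\mapsto\Gamma(E,s)-(\Phi_n(E),J_n(E))$ on $I_n\times[R,s_0]$. By \eqref{EQ:Theta}, its first component has opposite signs at the two endpoints of $I_n$. Its second component is negative for $s=R$, and positive for $s=s_0$ if $s_0$ is large. By the Poincar\'e--Miranda theorem \cite{Kulpa}, the map has a zero. With $l=n+j$, we have found $E_1\in I_n$ such that $u_l(E_1)=0$ and $J_l(E_1)\ge R$.

Let $I$ be the core of $u_l$ that contains $E_1$. By Lemma~\ref{LEM:distortion}, $|v_l|\ge c\sqrt R\ge R_1$ on $I$. Since $N(I)\le C3^{-l}$ and $j$ is independent of $n$, the last condition in \eqref{EQ:seed} holds. Also, $I$ shrinks to $E_0$ as $n\to\infty$, so $u_l$ maps $I$ onto $[-1,1]$.

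It remains to bound $N(I)$ from below. Write $o(1)$ for terms that are small when $R$ and $n$ are large, and evaluate $\theta$ and $\phi$ at $E_0$. On $I$, the angle $\Phi_l$ is within $o(1)$ of a fixed point of $\phi+\pi\Z$. Hence $\zeta_l=-\me^{-\mi d\theta}+o(1)$ stays away from the real axis. Meanwhile, $t_l$ is large and of opposite signs at the endpoints of $I$. By the first formula in \eqref{EQ:z}, $\Phi_{l+1}$ changes over $I$ by $\pm\pi+o(1)$.

At both endpoints, $h_{l+1}=1-o(1)$ and $\Phi_{l+1}=\phi+k_3\theta+o(1)$ modulo $\pi$. At the angle $\phi+k_3\theta$, we have
\[
\tau+\zeta+\zeta^{-1}=4\sin(k_3\theta)\sin((d+k_3)\theta)\neq0 .
\]
So $g_{l+1}$ takes the same value at both endpoints up to $o(1)$, and $\Phi_{l+2}$ changes by $\pm3\pi+o(1)$. Now \eqref{EQ:Theta} gives $3^{l+2}N(I)\ge2-o(1)\ge1$.
\end{proof}

\subsection{Energies outside the band}
Conjugation with $(-1)^m$ replaces $(E,\lambda)$ by $(-E,-\lambda)$ and preserves $X_n$. We may thus assume $K\subset(2,\infty)$. Let $E=\mu+\mu^{-1}$ with $\mu>1$, and write
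\[
x(k)=\alpha\mu^{k-(k_1+k_2)/2}+\delta\mu^{(k_1+k_2)/2-k}.
\]
Then $u=\mu^{-d/2}\alpha+\mu^{d/2}\delta$ and $v=\mu^{d/2}\alpha+\mu^{-d/2}\delta$. Further, $J=(\tau^2-4)(1-\alpha\delta)$, $q=(P-\mu^d)(P-\mu^{-d})$ and
\begin{equation}\label{EQ:hyp}
F(\alpha,\delta)=\bigl(\mu^{k_3}(t\alpha-\delta),\ \mu^{-k_3}(t\delta-\alpha)\bigr).
\end{equation}

The set $\{J=0\}$ is a hyperbola with branches $\mc C_\pm$, on which $\pm u,\pm v>0$. There, $F$ acts as $\alpha\mapsto\mu^{k_3}\alpha^3$, with the repelling fixed points $\pm x^*$, where $x^*=(\mu^{-k_3/2},\mu^{k_3/2})$ in the coordinates $(\alpha,\delta)$. On $\{J\le0\}$, we have $P\ge\tau+2$ and $q>0$. So $\{J<0\}$ is forward invariant and contains no point with $u=0$. The strip $\{J\ge0\}$ contains the three closed sets
\[
\mc S_\pm=\{J\ge0,\ P\ge\mu^d,\ \pm u>0\},\qquad\mc S_0=\{P\le\mu^{-d}\}.
\]
On the curves $\{P=\mu^{\pm d},\,u>0\}$, we have $q=0$ and $t<0$, so $F$ maps them into $\mc C_-$. As $F$ is odd, it maps their negatives into $\mc C_+$.

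An \emph{$n$-crossing} is a compact interval in $K$ such that $J_n>0$ in its interior, $x_n\in\mc C_+$ at one endpoint and $x_n\in\mc C_-$ at the other.

\begin{lemma}\label{LEM:crossing}
Let $n\ge d$.
\begin{enumerate}
\item Every interval $I\subset K$ with $N(I)\ge C3^{-n}$ contains an $n$-crossing.
\item Every $n$-crossing contains three disjoint $(n+1)$-crossings, on which $x_n$ lies in $\mc S_+$, $\mc S_0$ and $\mc S_-$, respectively.
\item Every $n$-crossing has measure at least $3^{-n}$ and is not contained in $\Sigma$.
\item On an $n$-crossing, $(u_n,v_n)$ does not take both sign patterns $(+,-)$ and $(-,+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=(\mu,1)^T$, an eigenvector of $A$. By Lemma~\ref{LEM:count}(2), $B_ne$ is a positive multiple of $e$ at some energy in $I$, and a negative multiple at another. At these energies, $x_n$ lies on $\mc C_+$ and on $\mc C_-$. This gives (1).

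For (2), follow the crossing from each endpoint until $P_n=\mu^d$ for the first time. This gives the two outer intervals. In between, $x_n$ has to traverse $\mc S_0$ from one boundary curve to the other, which gives the third.

By (2), an $n$-crossing contains at least $3^j$ zeros of $u_{n+j}$ for every $j$. So its measure is at least $3^{-n}$, by Lemma~\ref{LEM:count}(1). It also contains an open interval on which $\mu^{-d}<P_n<\mu^d$, and hence $J_{n+1}<0$. No $u_l$ with $l>n$ vanishes there, so this interval is $N$-null and disjoint from $\Sigma$. This proves (3).

In the interior of the crossing, $\det(e,A^{k_1}B_ne)\neq0$ by Lemma~\ref{LEM:map}. By Lemma~\ref{LEM:distortion}, $\dot u_n$ has the same sign at all zeros of $u_n$, so there is only one zero. The same holds for $v_n$. Both are positive at one endpoint and negative at the other, and (4) follows.
\end{proof}

The hypothesis $d>k_3$ enters through two properties of the trace map.

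\begin{lemma}\label{LEM:edge}
Let $d>k_3$ and $\eta>0$. There are $j_1,j_2\in\N$ such that the following holds for all $E\in K$.
\begin{enumerate}
\item If $x,Fx,\ldots,F^{j_1+1}x\in\mc S_\pm$ and $\|x\mp x^*\|\ge\eta$, then $\|F^{j_1}x\|\ge R_1$.
\item Suppose $x,Fx,\ldots,F^{j_2-1}x\in\mc S_0$, and $F^{j_2}x=(\alpha',\delta')$ satisfies $|\alpha'|<|\delta'|$. Then $uv<0$ at $x$, and $u$ has the sign of $(-1)^{j_2}\delta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry we consider $\mc S_+$. Let $x,Fx\in\mc S_+$. By \eqref{EQ:cheb}, the $u$-coordinate of $Fx$ is $c_1(tu-v)+c_2(tv-u)$, where $c_1=s_{d-k_3}/s_d$ and $c_2=s_{k_3}/s_d$ are positive. Since this coordinate is positive and $u,v>0$, we get $t>\min\{c_1/c_2,c_2/c_1\}$. Hence $q\ge1+c$ with a uniform $c>0$.

Suppose the claim fails for arbitrarily large $j_1$. Along each offending orbit $J$ is non-decreasing, so it is uniformly bounded up to time $j_1$. If $J$ is bounded and $\|x\|$ is large, then $\min\{|u|,|v|\}>1$, and $\|Fx\|\ge\|x\|$ by Lemma~\ref{LEM:growth}. So the orbits are uniformly bounded up to time $j_1$ as well. Passing to a limit, we obtain $E\in K$ and $x\neq x^*$ with a bounded orbit in $\mc S_+$. As $q\ge1+c$ along this orbit, $x\in\mc C_+$. But $x^*$ is the only point of $\mc C_+$ with a bounded orbit.

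(2) On $\mc S_0$, we have $t\le-\mu^d$. The map $G$ multiplies $\alpha^2-\delta^2$ by $t^2-1>0$, and $\Lambda$ preserves the inequality $|\alpha|\ge|\delta|$. Therefore $r=\alpha/\delta\in(-1,1)$ along the whole orbit. So $u$ has the sign of $\delta$, and by \eqref{EQ:hyp} this sign flips at each step.

For $|r|<1$, the condition $uv\ge0$ is equivalent to $r\ge-\mu^{-d}$. It implies $|t|\le\tau$, so the next value of $r$ is
\[
\mu^{2k_3}\frac{|t|r+1}{|t|+r}\ \ge\ f(r):=\mu^{2k_3}\frac{\tau r+1}{\tau+r}.
\]
The function $f$ is concave, with $f(1)>1$ and $f(-\mu^{-d})=-\mu^{2k_3-3d}>-\mu^{-d}$. Thus $f(r)\ge r+c$ on $[-\mu^{-d},1]$. If $uv\ge0$ at $x$, then $r$ increases by at least $c$ at every step. This is impossible for $j_2>2/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:escape} outside the band]
Choose $\eta$ so that $\|x\mp x^*\|<\eta$ implies $|\alpha|<\pm\delta$. Let $N(E_0)$ be interior to the range of $N$ on $K$, which is true for almost every $E_0\in K$. For large $n$, Lemma~\ref{LEM:crossing}(1) gives an $n$-crossing $I$ on which $|N(E)-N(E_0)|\le C3^{-n}$.

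Put $l=n+j_2+j_1$. By Lemma~\ref{LEM:crossing}(2), there are $(l+2)$-crossings $I_\pm\subset I$ on which
\[
x_n,\ldots,x_{n+j_2-1}\in\mc S_0\qquad\text{and}\qquad x_{n+j_2},\ldots,x_{l+1}\in\mc S_\pm .
\]
Suppose that, for both signs, $I_\pm$ contains an energy with $\|x_{n+j_2}\mp x^*\|<\eta$. By Lemma~\ref{LEM:edge}(2), $(u_n,v_n)$ then takes both sign patterns $(+,-)$ and $(-,+)$ on $I$. This contradicts Lemma~\ref{LEM:crossing}(4). By Lemma~\ref{LEM:edge}(1), we therefore have $X_l\ge R_1$ on one of the intervals $I_\pm$. Its measure is at least $3^{-l-2}$. Hence $E_0$ is seeded, and Corollary~\ref{COR:density} applies.
\end{proof}

\section{Spectral results for Schr\"odinger operators}\label{SEC:spectral}

Let $w$ be typical and let $\psi\neq0$ be a real solution of $H_w\psi=E\psi$. At a given level $n$, put $\xi_j=(\psi_m,\psi_{m-1})^T$, where $m$ is the first site after segment $j$. Then $\xi_j=A^{y_j}B_n\xi_{j-1}$, and the Cayley--Hamilton theorem yields
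\begin{equation}\label{EQ:three-term}
x_n(y_j)\,\xi_j=\xi_{j-1}+A^{y_j-y_{j+1}}\xi_{j+1}.
\end{equation}
For $\xi\in\R^2$, let $\|\xi\|_n$ be the $\ell^2$-norm of the solution with initial vector $\xi$, taken over the word $\varrho^n(b)$ and one more site on each side. This is a norm on $\R^2$. The number $\|\xi_{j-1}\|_n$ measures $\psi$ on the copy of $\varrho^n(b)$ in segment $j$, and we call $D_j=(\xi_{j-1},B_n\xi_{j-1})\in\R^4$ the \emph{boundary data} of this copy.

\subsection{Decay of generalized eigenfunctions}

\begin{prop}\label{PROP:decay}
Let $k_3\nmid d$ and let $w$ be typical. Suppose $E$ escapes and $|s_j(E)|\ge c\,\me^{-j^3}$ for some $c>0$ and all $j\ge1$. Then every polynomially bounded solution satisfies $|\psi_m|\le C\exp(-|m|^\beta)$, with $\beta=\gamma/4$.
\end{prop}

\begin{proof}
Let $n$ be large and $\varepsilon=\exp(-\me^{\gamma n/3})$. We work at a level $l$ with $n/2\le l\le n$ and write $x=x_l$, $B=B_l$, $X=X_l$. Then $X\ge\exp(\me^{\gamma n/2})$. The notations $f\lesssim g$ and $f=O(g)$ will mean $|f|\le X^{o(1)}g$ as $n\to\infty$, uniformly in $l$. In particular, $\me^{Cn^3}\lesssim1$ and $1/\varepsilon\lesssim1$.

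Only segments with $|j|\le C3^n$ will occur. By (T1), their gaps are at most $Cn$. So all powers of $A$, and all factors $s_i^{\pm1}$ with $i\neq0$, that appear below are $O(1)$. By \eqref{EQ:cheb},
\begin{equation}\label{EQ:one-res}
\max\{|x(y)|,|x(y')|\}\gtrsim X\qquad\text{for distinct gaps }y,y'.
\end{equation}
Let $Q\ge1/2$ be the smallest constant with $\|\xi\|_l\le Q(|\xi|+|B\xi|)$ for all $\xi$.

\emph{Step 1: $Q|\xi_j|\lesssim1$ for $|j|\le20$.} Choose $i\in\Z$ that maximizes $2^{-|i|}|\xi_i|$. Since $|\xi_0|\ge\exp(-C3^n)$ and $\psi$ is polynomially bounded, $|i|\le C3^n$. By maximality, $|\xi_{i+j}|\le2^{|j|}|\xi_i|$ for all $j$, so \eqref{EQ:three-term} gives $|x(y_i)|\lesssim1$. By (G1), $y_{i\pm1}\neq y_i$. Now \eqref{EQ:one-res} and \eqref{EQ:three-term} give $|\xi_{i\pm1}|\lesssim|\xi_i|/X$. Thus
\[
D_i=(\xi_{i-1},A^{-y_i}\xi_i)\qquad\text{and}\qquad D_{i+1}=(\xi_i,A^{-y_{i+1}}\xi_{i+1})
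\]
form an almost orthogonal basis of the graph of $B$, and both have length $\gtrsim|\xi_i|$. Expanding in this basis, we find
\[
Q|\xi_i|\lesssim\|\xi_{i-1}\|_l+\|\xi_i\|_l\lesssim1,
\]
where the last step uses the polynomial bound. The claim follows from the choice of $i$.

\emph{Step 2: peaks are isolated.} Call $j$ with $|j|\le10$ a \emph{peak} if $Q|\xi_j|\ge\varepsilon^2$. We claim that two distinct peaks have distance more than $6$.

Let $j$ be a peak and $k=y_j$. By Step~1 and \eqref{EQ:three-term}, $|x(k)|\lesssim1$. By \eqref{EQ:one-res} and \eqref{EQ:three-term}, we get $Q|\xi_i|\lesssim1/X$ whenever $|i|<20$ and $y_i\neq k$. So all peaks have the gap $k$. By (G1), the bound applies to $i=j\pm1$ and $i=j\pm2$, and \eqref{EQ:three-term} improves to $|x(k)|\lesssim1/X$.

Put $\chi=x(k+1)$, so that $x(y)=\chi s_{y-k}+O(1/X)$ by \eqref{EQ:cheb}. Let $i=y_{j-1}-k$ and $i'=k-y_{j+1}$. Equation \eqref{EQ:three-term} at $j-1$ and at $j+1$ gives
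\[
\chi\,\xi_{j-1}=\frac{A^i\xi_j}{s_i}+O\bigl(|\xi_j|/X\bigr),\qquad\chi\,\xi_{j+1}=-\frac{\xi_j}{s_{i'}}+O\bigl(|\xi_j|/X\bigr).
\]
Insert this into \eqref{EQ:three-term} at $j$. Since $A^i/s_i=A-s_{i-1}/s_i$, the terms containing $A$ cancel, and
\begin{equation}\label{EQ:detune}
\chi\,x(k)=\frac{s_{i'-1}}{s_{i'}}-\frac{s_{i-1}}{s_i}+O(1/X).
\end{equation}

Suppose there are two peaks at distance at most $6$. By (G1), the distance is $3$ or $6$, and $k\in\{k_1,k_2\}$. On one side, both peaks have the same neighboring gap, namely the other element of $\{k_1,k_2\}$. On the other side, their neighboring gaps are distinct, again by (G1). So exactly one of the numbers $i,i'$ differs between the two peaks. By \eqref{EQ:cheb}, the two right-hand sides of \eqref{EQ:detune} then differ by $\gtrsim1$, whereas the left-hand sides agree. This is a contradiction.

\emph{Step 3: conclusion.} Call a site $m$ \emph{heavy} if $|\psi_m|\ge\varepsilon$. On segment $j$, we have $|\psi_m|\le\me^{Cn}Q(|\xi_{j-1}|+|\xi_j|)$. So if $|j|\le5$ and segment $j$ contains a heavy site, then $j-1$ or $j$ is a peak. For large $n$, one of the sites $0,1$ is heavy and lies in segment $0$. By Step~2, no $l$-segment with $2\le|j|\le5$ contains a heavy site.

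Suppose that a heavy site $m$ lies in $(n+1)$-segment $0$, but not in $n$-segment $0$. Let $j_l$ be the number of the $l$-segment that contains $m$. Then $1\le|j_n|\le2$, so $|j_n|=1$. If $|j_{l+1}|=1$, then $1\le|j_l|\le5$ and the sign is unchanged, so $j_l=j_{l+1}$. Hence $j_l=j_n=\pm1$ for all $n/2\le l\le n$. This forces the digits $p_l$ with $n/2\le l<n$ to be all $2$ or all $0$, contradicting (T2).

Therefore $|\psi_m|<\exp(-\me^{\gamma n/3})$ at all such sites $m$. They satisfy $|m|\le C3^n$, and as $n$ varies they cover all but finitely many sites. Since $3\log3<4$, the claim follows.
\end{proof}

\begin{remark}\label{REM:LE}
Let $|E|<2$ and $\psi\neq0$ be as in Proposition~\ref{PROP:decay}. If $p_l=1$, then $\{y_{-1},y_0\}=\{k_1,k_2\}$, and one of $-1,0$ is a peak. So $\min\{|u_l|,|v_l|\}\le X_l^{o(1)}$, and hence $X_{l+1}\le X_l^{2+o(1)}$. This happens infinitely often, while $X_{l+1}\le CX_l^3$ for all large $l$. Thus $3^{-l}\log X_l\to0$. Since $\|B_l\|\le CX_l$ inside the band, the Lyapunov exponent vanishes at $E$ by subadditivity. In contrast, it is positive for Lebesgue-almost every energy \cite{Kotani}.
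\end{remark}

\subsection{Absence of eigenvalues}
If $w$ is typical and $\psi\in\ell^2(\Z)$, then
\begin{equation}\label{EQ:mass}
\|\xi_{-1}\|_n\to\|\psi\|\qquad\text{and}\qquad\sup_{j\neq-1}\|\xi_j\|_n\to0\qquad(n\to\infty).
\end{equation}
To exclude an eigenvalue, it therefore suffices to write $\xi_{-1}$ as a combination of two other vectors $\xi_j$, with bounded coefficients, for infinitely many $n$.

\begin{prop}\label{PROP:square}
Let $k_3\mid d$ and let $w$ be typical. If $|E|<2$ and $s_{k_3}(E)\neq0$, then $E$ is not an eigenvalue of $H_w$.
\end{prop}

\begin{proof}
Suppose $\psi$ is an eigenfunction, and let $|\cdot|$ be a Euclidean norm in which $A$ is a rotation. By (G2) and (T3), $y_{-1}=y_0=k_2$ for infinitely many $n$, and we consider only these. Equation \eqref{EQ:three-term} at $j=-1$ and $j=0$ reads
\[
x_n(k_2)\xi_{-1}=\xi_{-2}+\xi_0,\qquad x_n(k_2)\xi_0=\xi_{-1}+A^{k_2-y_1}\xi_1 .
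\]
The first identity and \eqref{EQ:mass} give $x_n(k_2)\to0$. Rescale the vectors $\xi_j$ by a common factor so that $\max_j|\xi_j|=1$. For large $n$, the two identities show that $|\xi_j|\ge1/2$ for some $j\notin\{-1,0\}$.

Consider the eleven vectors $D_j,\ldots,D_{j+10}$ if $j\ge1$, and $D_{j-9},\ldots,D_{j+1}$ if $j\le-2$. They do not include $D_0$. We claim that two of them span a parallelogram whose area is bounded below, uniformly in $n$.

Otherwise, along a subsequence, these vectors converge to multiples $c_i(e,e')$ of a single vector, and the ten rotations $A^{y_i}$ between them converge to rotations $A_i$. The relation $\xi_i=A^{y_i}B_n\xi_{i-1}$ gives $c_iA_ie'=c_{i+1}e$. For $i=j$, both sides are non-zero. So $e,e'\neq0$, and no $c_i$ vanishes. All ten rotations then map $e'$ into $\R e$, so they agree up to sign. By (G3), $A^{k_3}=\pm1$, contradicting $s_{k_3}\neq0$.

All $D_i$ are bounded and lie in the graph of $B_n$, which is a plane. Hence $D_0$ is a combination of two others with bounded coefficients. This contradicts \eqref{EQ:mass}.
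\end{proof}

For $d<k_3$ and large $\mu$, the trace map has a trapping region.

\begin{prop}\label{PROP:trap}
Let $0<d<k_3$ and let $|\lambda|$ be large enough. For typical $w$, the operator $H_w$ has no eigenvalue in $\lambda+[-2,2]$.
\end{prop}

\begin{proof}
We may assume $\lambda>0$. For $|E-\lambda|<3$, we have $\mu=\lambda+O(1)$. The diagonal entries of $A^{k_1}B_n$ in the eigenbasis of $A$ are $\hat\alpha=\mu^{-d/2}\alpha$ and $\hat\delta=\mu^{d/2}\delta$. In these coordinates, $P=(\hat\alpha+\hat\delta)(\mu^d\hat\alpha+\mu^{-d}\hat\delta)$, and \eqref{EQ:hyp} becomes
\[
\hat\alpha'=\mu^{k_3}(t\hat\alpha-\mu^{-d}\hat\delta),\qquad\hat\delta'=\mu^{-k_3}(t\hat\delta-\mu^d\hat\alpha).
\]
At level $0$, we have $\hat\delta=\mu^{-k_1-1}\bigl(1+\lambda/(\mu-\mu^{-1})\bigr)$, which is less than $1/10$.

Let $\mc U=\{|\hat\alpha|>2,\ |\hat\delta|<|\hat\alpha|/10\}$. On $\mc U$, we have $t\ge\mu^d\hat\alpha^2/2\ge2\mu^d$. Hence $|\hat\alpha'|\ge\mu^{k_3}t|\hat\alpha|/2$ and $|\hat\delta'|\le\mu^{-k_3}t|\hat\alpha|$, so $\mc U$ is forward invariant. It is open and contains no point with $u=0$. By Lemma~\ref{LEM:count}(1), the orbit of an energy in $\Sigma$ never enters $\mc U$.

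If $|\hat\alpha|\le2$ and $|\hat\delta|\le1/10$, then $|\hat\delta'|\le C\mu^{d-k_3}\le1/10$. By induction, for $E\in\Sigma$, these two bounds hold at all levels. The product $\hat\alpha\hat\delta-1$ of the off-diagonal entries then lies in $[-6/5,-4/5]$. After an $n$-dependent diagonal conjugation, which fixes $A$, the matrices $B_n$ lie in a compact set of matrices that have no common eigenvector with $A$.

By (T3), $(p_n,p_{n+1})=(2,0)$ for infinitely many $n$, and then $(y_0,y_1,y_2)=(k_1+k_3,k_1,k_2)$. For any matrix $B$ in the compact set and any $\xi\neq0$, the vectors $\xi$, $A^{k_1}B\xi$ and $A^{k_2}BA^{k_1}B\xi$ are not all parallel. Otherwise, $\xi$ would be an eigenvector of $A^{k_1}B$ and $A^{k_2}B$, and so of $A$ and $B$. By compactness, $\xi_{-1}$ is a combination of two of $\xi_0,\xi_1,\xi_2$ with bounded coefficients. Now apply \eqref{EQ:mass}.
\end{proof}

\subsection{Proofs of the main theorems}

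\begin{proof}[Proof of Theorem~\ref{THM:band}]
The set $\{E:|s_j(E)|<\me^{-j^3}\}$ is covered by $O(j)$ intervals of length $O(\me^{-j^3})$. By log-H\"older continuity, its $N$-measure is $O(j^{-2})$. Since $N$ has no atoms, the condition on $s_j$ in Proposition~\ref{PROP:decay} holds for $N$-almost every $E$.

Let $k_3\nmid d$. By Theorem~\ref{THM:escape}, the energies in $[-2,2]$ that violate the hypotheses of Proposition~\ref{PROP:decay} form an $N$-null set. For almost every $w$, this set has spectral measure zero. Spectrally almost every other energy in $[-2,2]$ has a polynomially bounded solution, which decays by Proposition~\ref{PROP:decay}. So the spectral measure on $[-2,2]$ is carried by eigenvalues, and these are dense because $[-2,2]\subset\Sigma$. No eigenvalue lies in the exceptional set, so the decay bound holds for all of their eigenfunctions.

Let $k_3\mid d$. Proposition~\ref{PROP:square} leaves finitely many fixed energies in $[-2,2]$, and almost surely none of them is an eigenvalue. Since there is no absolutely continuous spectrum, (2) follows.
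\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:outside}]
An interval in $\Sigma\setminus[-2,2]$ would have positive $N$-measure, which is impossible by Lemma~\ref{LEM:crossing}(1) and (3). Part (1) follows as in the previous proof, from the second statement of Theorem~\ref{THM:escape}. For part (2), note that $\Sigma\subset[-2,2]\cup(\lambda+[-2,2])$, and that $\Sigma\neq[-2,2]$ by \cite[Thm.~1.1]{EG}. The claim follows from Theorem~\ref{THM:band} and Proposition~\ref{PROP:trap}.
\end{proof}

\section{Outlook}\label{SEC:outlook}

For the family \eqref{EQ:family}, we have not determined the spectral type on $\Sigma\setminus\mc I$ if $k_3\mid d$, or if $0<d<k_3$ and the coupling is not large. The second case seems the more interesting one. We only found a trapping region far from the band. If it disappears closer to the band, there could be a mobility edge inside $\Sigma\setminus\mc I$. We have also left open the Hausdorff dimension of this set.

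If $\varrho(b)$ contains $r>3$ letters $b$, the trace map is still planar, but our proof of the covering property does not carry over. A heuristic comparison of tunneling and detuning suggests that localization requires $r$ to be odd. For $a\mapsto a^p$ with $p>1$, the trace map depends on the level through $p^n\theta$. One would then need the joint distribution of $p^n\theta$ and $3^n\Theta$ under the density of states.

\begin{thebibliography}{99}

\bibitem{CKM} R.~Carmona, A.~Klein and F.~Martinelli, Anderson localization for Bernoulli and other singular potentials, \emph{Commun. Math. Phys.} \textbf{108} (1987), 41--66.

\bibitem{CS} W.~Craig and B.~Simon, Subharmonicity of the Lyaponov index, \emph{Duke Math. J.} \textbf{50} (1983), 551--560.

\bibitem{Dam} D.~Damanik, Singular continuous spectrum for a class of substitution Hamiltonians II, \emph{Lett. Math. Phys.} \textbf{54} (2000), 25--31.

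\bibitem{DF} D.~Damanik and J.~Fillman, \emph{One-Dimensional Ergodic Schr\"odinger Operators}, Vols.~I and II, Amer. Math. Soc., Providence.

\bibitem{DFG} D.~Damanik, J.~Fillman and P.~Gohlke, Spectral characteristics of Schr\"odinger operators generated by product systems, arXiv:2203.11739.

\bibitem{DJR} M.~Dulea, M.~Johansson and R.~Riklund, Localization of electrons and electromagnetic waves in a deterministic aperiodic system, \emph{Phys. Rev. B} \textbf{45} (1992), 105--114.

\bibitem{EG} B.~Eichinger and P.~Gohlke, Spectral properties of Schr\"odinger operators associated to almost minimal substitution systems, arXiv:2002.04552.

\bibitem{HP} L.~Hetzel and R.~Pavlov, Periodic structure and Schr\"odinger operators for codings of circle rotations, arXiv:2609.00301.

\bibitem{HKS} A.~Hof, O.~Knill and B.~Simon, Singular continuous spectrum for palindromic Schr\"odinger operators, \emph{Commun. Math. Phys.} \textbf{174} (1995), 149--159.

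\bibitem{JK} S.~Jitomirskaya and I.~Kachkovskiy, All couplings localization for quasiperiodic operators with monotone potentials, \emph{J. Eur. Math. Soc.} \textbf{21} (2019), 777--795.

\bibitem{JMS} G.~Jona-Lasinio, F.~Martinelli and E.~Scoppola, Multiple tunnelings in $d$-dimensions: a quantum particle in a hierarchical potential, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{42} (1985), 73--108.

\bibitem{KKL} R.~Killip, A.~Kiselev and Y.~Last, Dynamical upper bounds on wavepacket spreading, \emph{Amer. J. Math.} \textbf{125} (2003), 1165--1198.

\bibitem{Kotani} S.~Kotani, Jacobi matrices with random potentials taking finitely many values, \emph{Rev. Math. Phys.} \textbf{1} (1989), 129--133.

\bibitem{Kulpa} W.~Kulpa, The Poincar\'e--Miranda theorem, \emph{Amer. Math. Monthly} \textbf{104} (1997), 545--550.

\bibitem{Lenz} D.~Lenz, Singular spectrum of Lebesgue measure zero for one-dimensional quasicrystals, \emph{Commun. Math. Phys.} \textbf{227} (2002), 119--130.

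\bibitem{Pey} J.~Peyri\`ere, On the trace map for products of matrices associated with substitutive sequences, \emph{J. Stat. Phys.} \textbf{62} (1991), 411--414.

\bibitem{SW} Y.~Shi and L.~Wen, All coupling Anderson localization in the quantum kicked rotor model, arXiv:2611.18320.

\bibitem{Yuasa} H.~Yuasa, Invariant measures for the subshifts arising from non-primitive substitutions, \emph{J. Anal. Math.} \textbf{102} (2007), 143--180.

\end{thebibliography}

\end{document}
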